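\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

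\begin{document}

\begin{center}
{\Large\bf Plurisubharmonic envelopes and the degree\\[3mm]
of the Lee class}\footnote{{\bf Keywords:} Locally conformally K\"ahler
metric, Gauduchon metric, balanced metric, plurisubharmonic envelope,
positive current.\\
{\bf 2020 Mathematics Subject Classification:} 53C55, 32U40, 32W20.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}\small
{\bf Abstract}\\
Let $\theta$ be the Lee form of a compact, non-K\"ahler, locally
conformally K\"ahler (LCK) manifold. Ornea and Verbitsky proved, for
the known classes of LCK manifolds, that $d^c\theta$ has positive degree
with respect to every Gauduchon metric, which rules out balanced
metrics. Pan, Sheng and You, and Gentili and Otiman, extended this
to all LCK manifolds by solving an eigenvalue equation in the
viscosity sense. We give a short proof of the general statement.
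It uses one plurisubharmonic envelope on a K\"ahler cover and
one integration by parts.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{The degree of the Lee class}

Throughout the paper, $M$ is a compact connected complex manifold
of dimension $n\geq 2$, and Hermitian metrics are identified with their
fundamental forms. We put $d^c:=\sqrt{-1}(\bar\partial-\partial)$.
If $\theta$ is a closed real 1-form, locally equal to $df$, we put
$\theta^c:=d^cf$. Then $\theta\wedge\theta^c$ is a semi-positive
(1,1)-form, and
\[
d^c\theta=-d\theta^c=-dd^cf .
\]

\begin{definition}
A Hermitian form $\omega$ is {\bf locally conformally K\"ahler} (LCK),
with {\bf Lee form} $\theta$, when $d\omega=\theta\wedge\omega$ and
$d\theta=0$. It is {\bf strict} when $\theta$ is not exact.
\end{definition}

\begin{remark}
For $h\in C^\infty(M)$, the form $e^{-h}\omega$ is again LCK, with Lee form
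$\theta-dh$. In particular, if $M$ has no K\"ahler metric, all LCK
structures on $M$ are strict.
\end{remark}

\begin{definition}
A Hermitian form $u$ is {\bf balanced} when $d(u^{n-1})=0$, and
{\bf Gauduchon} when $dd^c(u^{n-1})=0$. In the second case, the
{\bf degree}
\[
\deg_u\theta:=\int_M d^c\theta\wedge u^{n-1}
\]
depends only on $u$ and on the cohomology class of $\theta$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $(M,\omega,\theta)$ be a compact strict LCK manifold,
$\dim_\C M\geq 2$. Then $\deg_u\theta>0$ for every Gauduchon metric $u$ on $M$.
\end{theorem}

This statement is Conjecture 4.14 of Ornea and Verbitsky \cite{OV}.
Their main theorem, \cite[Theorem 4.17]{OV}, is the case when $n>3$ and
$M$ is bimeromorphic to an LCK manifold with potential, an
Oeljeklaus--Toma manifold or a Kato manifold. Its proof goes through
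the deformation theory and the bimeromorphic geometry of these classes.
They also observed that positivity of the degree excludes balanced
metrics. That consequence was known earlier in several cases, for example
for Vaisman manifolds (\cite{AO}) and for Oeljeklaus--Toma manifolds
(\cite{Ot}).

\subsection{Monge--Amp\`ere equations in LCK geometry}

Theorem \ref{main} was recently proven in full by Pan, Sheng and You
(\cite{PSY}) and by Gentili and Otiman (\cite{GO}). The two proofs follow
the same plan. Linear elliptic theory reduces the problem to finding one
point at which $d^c\theta\geq 0$. Assuming there is none, they prove a
comparison principle and construct a continuous viscosity solution of
\[
\lambda_{\min}(d^c\theta+dd^c\phi)+e^{-\phi}=0
\]
on $M$, where $\lambda_{\min}$ is the least eigenvalue with respect to
$\omega$. Next they show that $(d^c\theta+dd^c\phi+e^{-\phi}\omega)^n=0$.
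Since $e^{-\phi}\omega$ is only continuous and is not closed, this step
uses approximation by smooth solutions of non-degenerate Dirichlet
problems. Finally, they regularize $\phi$ globally and obtain a
contradiction with a volume inequality for smooth LCK metrics.

We keep their linear reduction (Section \ref{sec:degree}) and replace
the rest. We work on a cover where $\theta=df$, so that the background
form $\tilde\omega=e^{-f}\omega$ is smooth, closed and independent of the
unknown function. If $d^c\theta$ is nowhere semi-positive, then for
small $\epsilon>0$ and large $f$ no $\tilde\omega$-plurisubharmonic
function can touch $e^{-\epsilon f}$ from below. The largest such function
under $e^{-\epsilon f}$ therefore solves $(\tilde\omega+dd^cv)^n=0$.
It is positive and decays exponentially as $f\to+\infty$, and Stokes'
formula shows that this cannot happen.

No viscosity theory, smooth Monge--Amp\`ere theory or regularization
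is involved, and we never need to know that $v$ is continuous. The
non-linear input consists of three classical facts about bounded
plurisubharmonic functions in $\C^n$, listed in Theorem \ref{BT}.

The individual tools are standard. Lemma \ref{envelope} is the balayage
argument of Bedford and Taylor (\cite[Section 9]{BT82}), and comparing $v$
with $\max(v,\mathrm{const})$ is the usual way to prove their comparison
principle. Envelopes have been used extensively in Hermitian geometry by
Guedj and Lu (see e.g.\ \cite{GL}). Our cut-off is the usual F\o lner
argument for the group $\Z^k$.

\section{Plurisubharmonic envelopes}

We abbreviate ``plurisubharmonic'' to ``psh''. For (i) and (ii) below, see
\cite[Chapter III, \S 3]{De}. Part (iii) is \cite[Proposition 9.1]{BT82};
it comes from the homogeneous Dirichlet problem in a ball (\cite{BT76}).

\begin{theorem}\label{BT}
Let $\phi,\phi_1,\ldots,\phi_p$ be bounded psh functions on an open set
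$V\subset\C^n$.
\begin{enumerate}
\item[(i)] The rule $dd^c\phi\wedge T:=dd^c(\phi T)$ defines inductively a
closed positive current $dd^c\phi_1\wedge\cdots\wedge dd^c\phi_p$,
which is symmetric in $\phi_1,\ldots,\phi_p$.
\item[(ii)] (Chern--Levine--Nirenberg inequality) The mass of this current
on $V'\Subset V$ is at most $C\prod_i\sup_V|\phi_i|$, where $C$ depends
only on $V'$ and $V$.
\item[(iii)] (Balayage) For any ball $B\Subset V$ there is a psh function
$\hat\phi\geq\phi$ on $V$ such that $\hat\phi=\phi$ outside $\bar B$ and
$(dd^c\hat\phi)^n=0$ in $B$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $(D,\kappa)$ be a K\"ahler manifold, possibly non-compact. A function
$v$ on $D$ is {\bf $\kappa$-psh} if $\rho+v$ is psh for every local
potential $\rho$, $dd^c\rho=\kappa$. We write $\kappa_v:=\kappa+dd^cv$.
For locally bounded functions, products of such currents are defined by
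applying Theorem \ref{BT} (i) to $\rho+v$.
\end{definition}

\begin{lemma}\label{envelope}
Let $g_0\leq g$ be smooth functions on a K\"ahler $n$-manifold $(D,\kappa)$.
Assume that $g_0$ is $\kappa$-psh, and that $\kappa+dd^cg$ has a negative
eigenvalue at every point. Then there is a $\kappa$-psh function $v$
with $g_0\leq v\leq g$ and $\kappa_v^n=0$.
\end{lemma}

\pf
Let $v$ be the upper semicontinuous regularization of the supremum of all
$\kappa$-psh functions $\leq g$. It is $\kappa$-psh, $v\geq g_0$, and
$v\leq g$ because $g$ is continuous. So $v$ is the largest $\kappa$-psh
function under $g$.

Fix $x\in D$ and a potential $\rho$ near $x$. If $v(x)=g(x)$, then $\rho+g$
inherits from $\rho+v$ the sub-mean value inequality on all small discs
centered at $x$. This gives $dd^c(\rho+g)\geq 0$ at $x$, which is excluded.
Hence $v(x)<g(x)$. By upper semicontinuity, $\rho+v<c<\rho+g$ on a
coordinate ball $V$ centered at $x$, for some constant $c$.

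Apply Theorem \ref{BT} (iii) to $\phi=\rho+v$ and a smaller concentric
ball $B$. The maximum principle gives $\hat\phi\leq c$. Therefore
$\hat\phi-\rho$, extended by $v$ outside $V$, is a $\kappa$-psh function
between $v$ and $g$. It must be equal to $v$, so $\kappa_v^n=0$ in $B$.
\epf

\section{The free abelian cover of an LCK manifold}\label{sec:cover}

Let $(M,\omega,\theta)$ be strict LCK. Choose closed 1-forms
$\theta_1=\theta,\theta_2,\ldots,\theta_k$ representing a basis of
$H^1(M,\R)$. Let $\tilde M\to M$ be the cover with deck group
$\Gamma=H_1(M,\Z)/\text{torsion}$. Forms on $M$ and their pullbacks are
denoted by the same letters. On $\tilde M$ we have $\theta_i=df_i$. Put
\[
F:=(f_1,\ldots,f_k):\ \tilde M\to\R^k,\qquad f:=f_1,\qquad
\tilde\omega:=e^{-f}\omega .
\]
The form $\tilde\omega$ is K\"ahler. The periods of the $\theta_i$
identify $\Gamma$ with a lattice of rank $k$ in $\R^k$, and for
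$\gamma=(\gamma_1,\ldots,\gamma_k)\in\Gamma$ we have
\begin{equation}\label{deck}
F(\gamma x)=F(x)+\gamma,\qquad
\gamma^*\tilde\omega=e^{-\gamma_1}\tilde\omega .
\end{equation}
Since $M$ is compact and $\Gamma$ is discrete in $\R^k$, the map $F$ is proper.

Fix $L>0$ such that every translate of the cube $[0,L)^k$ contains a
point of $\Gamma$, and let $Q$ be the compact set $F^{-1}([-L,L]^k)$.
We split $\tilde M$ into disjoint {\bf blocks}
\[
B_m:=F^{-1}\big(Lm+[0,L)^k\big),\qquad m=(m_1,\ldots,m_k)\in\Z^k .
\]

\begin{claim}\label{blocks}
For each $m$, we have $\int_{B_m}\omega^n\geq\int_M\omega^n$, and
$B_m\subset\gamma Q$ for some $\gamma\in\Gamma$ with $\gamma_1\geq Lm_1$.
\end{claim}

\pf
By \eqref{deck} and the choice of $L$, every $\Gamma$-orbit meets $B_m$.
Thus $B_m$ projects onto $M$, which gives the first assertion. For the
second, take any $\gamma\in\Gamma$ in the cube $Lm+[0,L)^k$.
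\epf

\section{The form $d^c\theta$ is semi-positive at some point}

The next statement is due to Gentili and Otiman
(\cite[Proposition 6.1]{GO}), and it is also implicit in \cite{PSY}.
This is the point where our proof differs from theirs.

\begin{theorem}\label{point}
Let $(M,\omega,\theta)$ be a compact strict LCK manifold of dimension
$n\geq 2$. Then $d^c\theta\geq 0$ at some point of $M$.
\end{theorem}

\pstep {\bf The envelope.}
Suppose that $d^c\theta$ has a negative eigenvalue at every point.
In the notation of Section \ref{sec:cover}, for $t>0$ we have
\begin{equation}\label{barrier}
\tilde\omega+dd^ce^{-tf}=te^{-tf}\Big(d^c\theta+t\,\theta\wedge\theta^c
+t^{-1}e^{-(1-t)f}\omega\Big).
\end{equation}
Multiplying $\omega$ by a large constant, which does not change $\theta$,
we may assume that \eqref{barrier} is positive for $t=1$.

By compactness, there is $\delta>0$ such that the least eigenvalue of
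$d^c\theta$ with respect to $\omega$ is everywhere less than $-2\delta$.
Choose $\epsilon\in(0,1)$ with $\epsilon\,\theta\wedge\theta^c\leq\delta\omega$,
and then $a>0$ with $\epsilon^{-1}e^{-(1-\epsilon)a}\leq\delta$.
For $t=\epsilon$, the form \eqref{barrier} has a negative eigenvalue at
every point of $D:=\{f>a\}$. Lemma \ref{envelope} gives an
$\tilde\omega$-psh function $v$ on $D$ such that
\begin{equation}\label{v}
e^{-f}\leq v\leq e^{-\epsilon f},\qquad \tilde\omega_v^n=0 .
\end{equation}

\step{2} {\bf A positive current $S$ with $dd^cS\geq 0$.}
Let $b:=a+3L$. The function $w:=\max(v,e^{-b})$ is $\tilde\omega$-psh,
and $0\leq w-v\leq 1$. Consider the positive currents
\[
T:=\sum_{j=0}^{n-1}\tilde\omega_w^{j}\wedge\tilde\omega_v^{n-1-j},
\qquad S:=(w-v)\,T
\]
on $D$. By Theorem \ref{BT} (i),
\[
dd^cS=\tilde\omega_w\wedge T-\tilde\omega_v\wedge T
=\tilde\omega_w^n-\tilde\omega_v^n=\tilde\omega_w^n\geq 0 .
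\]
The lower bound in \eqref{v} gives $w=v$ on $\{a<f<b\}$. Thus $S$ extends
by zero to a positive current on $\tilde M$, supported in $\{f\geq b\}$,
and $dd^cS$ is a positive measure on $\tilde M$.

The upper bound in \eqref{v} shows that $w$ is constant on the open set
$\{f>b/\epsilon\}$, so $dd^cS=e^{-nf}\omega^n$ there. Fix an integer $N$
with $LN>b/\epsilon$. By Claim \ref{blocks},
\begin{equation}\label{lower}
\int_{B_m}dd^cS\geq c:=e^{-nL(N+1)}\int_M\omega^n>0
\qquad\text{whenever } m_1=N .
\end{equation}

\step{3} {\bf The mass of $S$ decays exponentially.}
The current $S$ has no mass on the blocks with $m_1<0$. We show that
\begin{equation}\label{upper}
\int_{B_m}S\wedge\omega\leq C_1e^{-\epsilon Lm_1},
\end{equation}
with $C_1$ independent of $m$. Cover $Q$, once and for all, by finitely
many coordinate balls $V'\Subset V\subset\{f>-2L\}$ such that
$\tilde\omega$ has a bounded potential $\rho$ on each of the larger balls $V$.

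We may assume that $B_m$ meets $\{f\geq b\}$, so that $Lm_1>a+2L$.
Take $\gamma$ as in Claim \ref{blocks}. Then $\gamma V\subset D$, and by
\eqref{deck} the currents $\gamma^*\tilde\omega_v$ and
$\gamma^*\tilde\omega_w$ have the psh potentials
\[
e^{-\gamma_1}\rho+\gamma^*v\qquad\text{and}\qquad
e^{-\gamma_1}\rho+\gamma^*(w-e^{-b})
\]
on $V$. Since $0\leq w-e^{-b}\leq v\leq e^{-\epsilon f}$, both potentials
are $O(e^{-\epsilon\gamma_1})$, uniformly in $m$. Theorem \ref{BT} (ii)
now gives
\[
\int_{B_m}S\wedge\omega\leq\int_Q\gamma^*T\wedge\omega
\leq C_1e^{-(n-1)\epsilon\gamma_1}.
\]
This implies \eqref{upper}, because $n\geq 2$ and $\gamma_1\geq Lm_1>0$.

\step{4} {\bf Integration by parts.}
Fix a smooth function $\chi\geq 0$ with compact support in $(-2,2)^k$,
equal to 1 on $[-1,1]^k$. For an integer $R>N$, put
$\chi_R:=\chi\big(F/(LR)\big)$. This function has compact support, because
$F$ is proper. The forms $dd^cf_i$ and $df_i\wedge d^cf_j$ are pulled back
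from $M$, so the chain rule gives $dd^c\chi_R\leq C_2R^{-1}\omega$, with
$C_2$ independent of $R$.

We have $\chi_R=1$ on $(2R)^{k-1}$ of the blocks with $m_1=N$. For each $j$,
the support of $\chi_R$ meets at most $(4R)^{k-1}$ blocks with $m_1=j$.
Therefore \eqref{lower} and \eqref{upper} give
\[
(2R)^{k-1}c\ \leq\int_{\tilde M}\chi_R\,dd^cS
=\int_{\tilde M}dd^c\chi_R\wedge S
\ \leq\ \frac{C_1C_2}{R}\,(4R)^{k-1}\sum_{j\geq 0}e^{-\epsilon Lj}.
\]
Dividing by $R^{k-1}$ and letting $R\to\infty$, we get $c\leq 0$,
a contradiction.
\epf

\section{Gauduchon and balanced metrics on LCK manifolds}\label{sec:degree}

We now deduce Theorem \ref{main} from Theorem \ref{point}. Both steps of
this deduction appear in \cite{PSY} and \cite{GO}; we include them for
completeness.

\medskip

\noindent{\bf Proof of Theorem \ref{main}. Step 1: }
Let $\Omega$ be a smooth, strictly positive, $dd^c$-closed
$(n-1,n-1)$-form. We claim that $\int_Md^c\theta\wedge\Omega\geq 0$.

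The operator $h\mapsto dd^ch\wedge\Omega/\omega^n$ on $C^\infty(M,\R)$ has
the symbol of a Laplacian, so it is elliptic of index zero. Its kernel
consists of the constants, by the strong maximum principle, and hence its
image has codimension one. As $dd^c\Omega=0$, this image is precisely the
space of functions with zero integral against $\omega^n$. Thus there is a
smooth function $h$ with
\[
(d^c\theta+dd^ch)\wedge\Omega=\lambda\,\omega^n,\qquad
\lambda:=\frac{\int_Md^c\theta\wedge\Omega}{\int_M\omega^n}.
\]
By Theorem \ref{point} applied to $e^{-h}\omega$, the form
$d^c(\theta-dh)=d^c\theta+dd^ch$ is semi-positive at some point.
Evaluating at this point gives $\lambda\geq 0$.

\step{2}
By Gauduchon's theorem (\cite{Ga}), every Hermitian metric on $M$ is
conformal to a Gauduchon one. A conformal change of $\omega$ does not
affect $\deg_u\theta$, so we may assume that $\omega$ is Gauduchon.
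As in \cite[Remark 4.15]{OV}, Stokes' formula gives
\[
\deg_\omega\theta=-\int_Md\theta^c\wedge\omega^{n-1}
=(n-1)\int_M\theta\wedge\theta^c\wedge\omega^{n-1}>0,
\]
since $\theta\not\equiv 0$. For small $s>0$, Step 1 applies to
$\Omega=u^{n-1}-s\,\omega^{n-1}$. Hence
$\deg_u\theta\geq s\deg_\omega\theta>0$.
\epf

The application found in \cite[Section 5]{OV} follows at once.

\begin{corollary}
A compact strict LCK manifold of dimension $n\geq 2$ carries no balanced
metric.
\end{corollary}

\pf
A balanced metric $u$ is Gauduchon, and
$\deg_u\theta=-\int_Md(\theta^c\wedge u^{n-1})=0$. This contradicts
Theorem \ref{main}.
\epf

\begin{remark}
By Lamari's criterion (\cite[Lemme 3.3]{La}), a closed real (1,1)-form
whose integral against $u^{n-1}$ is non-negative for all Gauduchon metrics
$u$ is Bott--Chern cohomologous to a positive current. So Theorem
\ref{main} also gives the other formulation of the conjecture in \cite{OV}:
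the Bott--Chern class of $d^c\theta$ contains a non-zero positive current.
\end{remark}

{\small
\begin{thebibliography}{BT82}

\bibitem[AO]{AO} D. Angella, A. Otiman,
{\em A note on compatibility of special Hermitian structures},
arXiv:2306.02981.

\bibitem[BT76]{BT76} E. Bedford, B. A. Taylor,
{\em The Dirichlet problem for a complex Monge--Amp\`ere equation},
Invent. Math. {\bf 37} (1976), 1--44.

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor,
{\em A new capacity for plurisubharmonic functions},
Acta Math. {\bf 149} (1982), 1--40.

\bibitem[De]{De} J.-P. Demailly,
{\em Complex analytic and differential geometry},
online book, Institut Fourier, Grenoble, 2012.

\bibitem[Ga]{Ga} P. Gauduchon,
{\em Le th\'eor\`eme de l'excentricit\'e nulle},
C. R. Acad. Sci. Paris S\'er. A {\bf 285} (1977), 387--390.

\bibitem[GO]{GO} G. Gentili, A. Otiman,
{\em On the existence of special Hermitian metrics on lcK manifolds},
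arXiv:2612.03955.

\bibitem[GL]{GL} V. Guedj, C. H. Lu,
{\em Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes},
Algebr. Geom. {\bf 9} (2022), 688--713.

\bibitem[La]{La} A. Lamari,
{\em Courants k\"ahl\'eriens et surfaces compactes},
Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky,
{\em Balanced metrics and Gauduchon cone of locally conformally K\"ahler
manifolds}, Int. Math. Res. Not. (2025). Statements are numbered as in
arXiv:2407.04623v2.

\bibitem[Ot]{Ot} A. Otiman,
{\em Special Hermitian metrics on Oeljeklaus--Toma manifolds},
arXiv:2009.02599.

\bibitem[PSY]{PSY} C. Pan, L. Sheng, H. You,
{\em Weight-degree positivity for strict locally conformally K\"ahler
manifolds}, arXiv:2612.01497.

\end{thebibliography}
}

\end{document}
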